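\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sap}{\sigma_{\mathrm{ap}}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Commuting isometries and minimal spectral sets]{Taylor spectra of commuting isometries and minimal spectral sets in the polydisc}
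\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The smallest spectral set of a subnormal tuple is its Taylor spectrum, and the distinguished varieties of Agler and McCarthy come from Taylor spectra of commuting isometries. We determine all sets that arise in these ways. Compact sets $E\subset K\subset\bC^d$ are, respectively, the normal spectrum and the Taylor spectrum of a subnormal tuple if and only if $E$ contains every local peak point of $K$. This characterizes the joint spectra of any finite number of commuting isometries, and it extends the determinantal representation of distinguished varieties to infinite rank. We also construct, up to similarity, co-extensions with prescribed spectra for arbitrary commuting tuples. Finally, we show that every rationally convex spectrum of a pure isometric tuple is the smallest rationally convex spectral set, within the closed polydisc, of a non-subnormal tuple with spectrum in the torus.
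\end{abstract}

\maketitle

\section{Introduction}

Let $T=(T_1,\ldots,T_d)$ be a commuting tuple of bounded Hilbert space operators, with Taylor spectrum $\sigma(T)$. For a compact set $X\subset\bC^d$, write $\R(X)$ for the algebra of quotients $p/q$ of polynomials in which $q$ has no zero on $X$. If $X$ contains $\sigma(T)$ and
\[
\|f(T)\|\leq \|f\|_X=\sup_X|f|,\qquad f\in\R(X),
\]
then $X$ is a \emph{spectral set} for $T$. It is a \emph{complete} spectral set if the same estimate holds for matrices over $\R(X)$. A tuple $S$ is a \emph{co-extension} of $T$ if $T^*$ is the restriction of $S^*$ to an invariant subspace. The tuple $S$ is \emph{subnormal} if it extends to a tuple of commuting normal operators, and the spectrum of its minimal normal extension is then called its \emph{normal spectrum}.

Putinar \cite{Put} proved that the Taylor spectrum of a subnormal tuple $S$ contains the normal spectrum. Thus $\sigma(S)$ is the smallest spectral set for $S$, and $\|p(T)\|\leq\|p\|_{\sigma(S)}$ for every polynomial $p$ and every $T$ having $S$ as a co-extension. This is the mechanism behind the theorem of Agler and McCarthy \cite{AM}, extended by Das and Sarkar \cite{DS}, that And\^o's inequality holds on a distinguished variety for pure pairs with finite defects. Clou\^atre and Kumar \cite{CK} identify the closure of that variety with the Taylor spectrum of an isometric co-extension, and they study when it is a minimal spectral set. One is led to a basic question. \emph{Which sets take the place of distinguished varieties when no finiteness is assumed?}

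In one variable the answer is classical. By a theorem of Bram \cite{Bram}, the spectrum of a subnormal operator is obtained from its normal spectrum by filling in some holes. In several variables, $\sigma(S)$ lies between the normal spectrum and its polynomial hull \cite{Curto},\cite{Put}, but these inclusions do not say which intermediate sets occur. Even for two commuting isometries the spectrum has been described only in special classes; see the introductions of \cite{BP} and \cite{DKS}. These classes include pairs whose defect operator has a sign \cite{BRK} and pairs given by diagrams \cite{BP}. For pure isometries with finite defects, Das, Kumar and Sau \cite{DKS} showed that the spectra are exactly the closed distinguished varieties.

Our main result answers the question for every $d$. Call $a\in K$ a \emph{local peak point} of a set $K\subset\bC^d$ if there is a polynomial $q$ with $q(a)=0$ and $\re q(z)<0$ for all $z\in K\setminus\{a\}$ close to $a$. Isolated points are included. We write $\bD$ and $\bT$ for the unit disc and circle, and we put $\pi(z)=z_1\cdots z_d$. A tuple $S$ of commuting isometries is \emph{pure} if $\pi(S)$ is a unilateral shift.

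\begin{theoremx}\label{T:A}
Let $E\subset K$ be non-empty compact subsets of $\bC^d$.
\begin{enumerate}[{\rm (i)}]
\item There is a subnormal tuple with Taylor spectrum $K$ and normal spectrum $E$ if and only if every local peak point of $K$ lies in $E$.
\item The set $K$ is the Taylor spectrum of $d$ commuting isometries if and only if every local peak point of $K$ lies in $\bT^d$. The tuple can be chosen pure if and only if, in addition, $K\setminus\bT^d$ is dense in $K$.
\end{enumerate}
\end{theoremx}

This is proved in Theorems \ref{T:bram} and \ref{T:isom}. For $d=1$ the condition in (i) reads $\partial K\subset E$, which is Bram's condition. No convexity of any kind is imposed on $K$.

In two variables the result has a function theoretic form. For a Hilbert space $\E$ and a holomorphic function $\Psi:\bD\to B(\E)$, put
\[
V_\Psi=\{(z,w)\in\bD\times\bC: w\in\sigma(\Psi(z))\}.
\]
Call a set $V\subset\bD^2$ \emph{distinguished} if $\ol V\cap\partial\bD^2\subset\bT^2$. By \cite[Theorem 1.12]{AM}, the distinguished algebraic curves are the sets $V_\Psi$ with $\Psi$ a pure rational matrix inner function. The following is the version for infinite rank (Theorem \ref{T:det}).

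\begin{theoremx}\label{T:B}
Let $V\subset\bD\times\ol\bD$ be non-empty and closed in $\bD\times\bC$. Then $V=V_\Psi$ for a contractive holomorphic function $\Psi$ if and only if $(\bD\times\bC)\setminus V$ is pseudoconvex. If such a set $V$ is distinguished, then $\Psi$ can be chosen so that $M_\Psi$ is a unilateral shift and $\sigma(M_z,M_\Psi)=\ol V$.
\end{theoremx}

The closest antecedent of these two theorems is the work of S{\l}odkowski. He proved that the sets $V_\Psi$ have pseudoconvex complement, and he realized such sets by holomorphic operator functions and by uniform algebras \cite{Slo81}. What Theorem \ref{T:B} adds is that $\Psi$ is contractive, or inner, as dilation theory requires. He also established a maximum principle for the Taylor spectra of holomorphic families \cite{Slo86b}, and he used set-valued solutions of B\'ezout equations to study hulls and joint spectra \cite{Slo86a}. The uniform algebra in Proposition \ref{P:algebra} is a variant of his realization results. We obtain it from Poletsky's discs and Carleson's corona theorem, in a form that controls $K$ and $E$ exactly.

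In Section \ref{S:coext} we leave the subnormal class. Herrero and Voiculescu showed that an operator is similar to one with a normal dilation on the boundary of any given compact neighbourhood of its spectrum \cite[Chapter 9]{Paulsen}; see \cite{CH} for related multivariable models. In several variables, an appeal to Arveson's dilation theorem locates the spectrum of the co-extension only inside a hull of the neighbourhood. We can prescribe both spectra, subject only to the condition that Theorem \ref{T:A} shows to be necessary (Theorem \ref{T:coext}).

\begin{theoremx}\label{T:C}
Let $E\subset K\subset\bC^d$ be compact sets such that $E$ contains every local peak point of $K$. Every commuting tuple with Taylor spectrum in the interior of $K$ is similar to a tuple that has a subnormal co-extension with Taylor spectrum $K$ and normal spectrum $E$.
\end{theoremx}

Lastly, we turn to minimal spectral sets of non-subnormal tuples. Williams \cite{Wil} treated single compact operators, and \cite[Theorem A]{CK} treats pairs living on a variety biholomorphic to the disc. The next result (Corollary \ref{C:min}) allows any number of variables, and sets that need not be curves. Recall that the \emph{rational hull} $\widehat X$ consists of those $z$ such that $q(z)\neq0$ for each polynomial $q$ without zeros on $X$, and that $X$ is \emph{rationally convex} if $\widehat X=X$.

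\begin{theoremx}\label{T:D}
Let $K\subset\bC^d$ be a non-empty compact set whose local peak points lie in $\bT^d$ and in which $K\setminus\bT^d$ is dense. Then there is a tuple $T$ of commuting contractions with
\[
\sigma(T)\subset\{z\in K\cap\bT^d:\pi(z)=1\}
\]
such that a compact set $X$ with $\sigma(T)\subset X\subset\ol\bD^d$ is a spectral set for $T$ if and only if $K\subset\widehat X$. In particular, if $K$ is rationally convex, then it is the smallest rationally convex spectral set for $T$ in $\ol\bD^d$.
\end{theoremx}

Minimality is asserted here only among rationally convex sets. This restriction cannot be avoided: for $d\geq2$, the sets $\partial\bD^d$ and $\ol\bD^d$ carry the same rational functions, with the same norms.

\section{The spectrum of a subnormal tuple}\label{S:spec}

\subsection{Preliminaries on the Taylor spectrum}

A \emph{module} is a Hilbert space equipped with a commuting tuple, and a \emph{module map} is a bounded intertwiner. The spectrum of a module is the Taylor spectrum of its tuple, and $\sap$ denotes the joint approximate point spectrum. The Koszul complex of an $n$-tuple is a cochain complex in degrees $0,\ldots,n$. We use the following standard facts \cite[Chapter IV]{Muller},\cite[Chapter 2]{EP}.
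\begin{enumerate}[{\rm (F1)}]
\item The Taylor spectrum obeys the spectral mapping theorem for polynomial and rational maps. It contains $\sap$, with equality for normal tuples, and $\sigma(T^*)$ is the complex conjugate of $\sigma(T)$.
\item A short exact sequence of modules induces a long exact sequence in Koszul cohomology. Hence the spectrum of each of the three modules lies in the union of the other two spectra.
\item If $\sum_j(T_j-b_j)G_j=I$, where the $G_j$ commute with $T$, then $b\notin\sigma(T)$.
\end{enumerate}
An exact complex of Hilbert spaces has a bounded contracting homotopy, so it remains exact after tensoring with a Hilbert space.

\begin{lemma}\label{L:koszul}
The following statements hold.
\begin{enumerate}[{\rm (i)}]
\item Let $A$ and $B$ be commuting $n$-tuples. If $\sigma(A)$ is disjoint from $\sigma(B_1)\times\cdots\times\sigma(B_n)$, then the Koszul complex of $A\otimes I-I\otimes B$ is exact.
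\item Let $\Phi$ be a tuple of commuting bounded holomorphic $B(\E)$-valued functions on $r\bD$, acting by multiplication on the Hardy space $H^2(r\bD)\otimes\E$ with variable $t$. For $|\lambda|<r$, we have $(\lambda,z)\in\sigma(M_t,M_\Phi)$ if and only if $z\in\sigma(\Phi(\lambda))$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have $\sigma(A\otimes I)\subset\sigma(A)$. By (F1), the spectrum of $(A\otimes I,I\otimes B)$ lies in $\sigma(A)\times\prod_j\sigma(B_j)$, and so $0\notin\sigma(A\otimes I-I\otimes B)$.

(ii) Up to a shift, the Koszul complex of $(M_t-\lambda,M_\Phi-z)$ is the mapping cone of $M_t-\lambda$ acting on the Koszul complex of $M_\Phi-z$. This chain map is injective, and evaluation at $\lambda$ identifies its cokernel with the Koszul complex of $\Phi(\lambda)-z$.
\end{proof}

\subsection{Absence of local peak points}

We begin with an analogue of Rossi's local maximum principle \cite{Rossi}. The Taylor spectrum need not be a joint spectrum in a commutative algebra of operators, so we argue directly. The proof is a Hartogs figure argument, carried out with Hardy spaces.

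\begin{theorem}\label{T:peak}
Let $T$ be a commuting $d$-tuple on a Hilbert space $H$. Then every local peak point of $\sigma(T)$ belongs to $\sap(T)$.
\end{theorem}
\begin{proof}
We may assume that the point is $0$. Let $q$ be a polynomial as in the definition, and suppose that $0\notin\sap(T)$. Then $\sum_{j=1}^dL_jT_j=I$ for some $L_j\in B(H)$. Choose $r>0$ such that $r\sum_j\|L_j\|<1$ and $\re q<0$ on $(\sigma(T)\cap r\ol\bD^d)\setminus\{0\}$. Next, choose $\delta>0$ such that
\begin{equation}\label{Eq:delta}
\re q<-\delta\quad\text{on }\sigma(T)\cap\partial(r\bD^d).
\end{equation}
Put $T_0=q(T)$ and $R=(T_0,T_1,\ldots,T_d)$, so that $\sigma(R)=\{(q(z),z):z\in\sigma(T)\}$.

Let $\Delta_0$ be a disc with closure in $\delta\bD\cap\{\re t>0\}$. Consider the one-variable modules
\[
X_0=H^2(\delta\bD),\qquad Y_0=H^2(\Delta_0),
\]
\[
X_j=H^2(r\bT),\qquad Y_j=L^2(r\bT),\qquad Q_j=Y_j/X_j\qquad(1\leq j\leq d),
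\]
each with the operator $M_j$ induced by multiplication by the variable. For a tensor product $Z=Z_0\otimes\cdots\otimes Z_d$ containing one such module for each index, let $\cH^p(Z)$ be the $p$-th Koszul cohomology of $(T_j\otimes I-I\otimes M_j)_{j=0}^d$ on $H\otimes Z$.

If $Z_j=Y_j$ for some $j$, then $\cH^p(Z)=0$ for all $p$. Indeed, Lemma \ref{L:koszul}(i) applies by \eqref{Eq:delta} when $j\geq1$, and it applies when $j=0$ because $\re q\leq0$ on $\sigma(T)\cap r\ol\bD^d$. Put $X=X_0\otimes\cdots\otimes X_d$ and $Q=Q_1\otimes\cdots\otimes Q_d$. Applying (F2) successively to the sequences $0\to X_j\to Y_j\to Q_j\to0$, we obtain
\begin{equation}\label{Eq:shift}
\cH^{p+d}(X)\cong\cH^p(X_0\otimes Q),\qquad p\in\bZ.
\end{equation}
The left side vanishes for $p>1$, and the right side for $p<0$. We claim that both vanish for $p=0,1$ as well.

By the choice of $r$, the operator $G=I-\sum_{j=1}^dL_j\otimes M_j$ is invertible on $H\otimes Q$. For both $X_0\otimes Q$ and $Y_0\otimes Q$, the first Koszul differential $\partial$ therefore has the left inverse
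\[
\Lambda(c_0,c_1,\ldots,c_d)=G^{-1}\sum_{j=1}^dL_jc_j .
\]
Hence $\cH^0(X_0\otimes Q)=0$. Restriction from $\delta\bD$ to $\Delta_0$ gives an injective chain map $\iota$ from the complex for $X_0\otimes Q$ to the exact complex for $Y_0\otimes Q$. It commutes with $\Lambda$, since $\Lambda$ does not act on the factor with index $0$. If $c$ is a $1$-cocycle of the first complex, then $\iota c=\partial y$ for some $y$, and $y=\Lambda\iota c=\iota\Lambda c$. Thus $\iota(c-\partial\Lambda c)=0$, so $c=\partial\Lambda c$. This proves the claim.

We have shown that $\cH^p(X)=0$ for all $p$. Multiplication by the variable gives exact sequences $0\to X_j\to X_j\to\bC\to0$, where the variable acts as zero on $\bC$. Using (F2) for $j=0,\ldots,d$ in turn, we find $\cH^p(\bC\otimes\cdots\otimes\bC)=0$ for all $p$. This says that $0\notin\sigma(R)$, a contradiction.
\end{proof}

\subsection{A uniform algebra with prescribed spectrum}

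Throughout this subsection, $E\subset K\subset\bC^d$ are non-empty compact sets and $E$ contains every local peak point of $K$. We write $E_\eps$ and $K_\eps$ for their open $\eps$-neighbourhoods, and $m$ for normalized arc length on $\bT$. Two known theorems are needed.

\emph{Poletsky's theorem} \cite{Pol},\cite{BS}. Let $\varphi$ be a bounded upper semicontinuous function on an open set $U\subset\bC^d$. For $z\in U$, let $u(z)$ be the infimum of $\int_\bT\varphi\circ f\,dm$ over the maps $f:\ol\bD\to U$ that are holomorphic near $\ol\bD$ and satisfy $f(0)=z$. Then $u$ is plurisubharmonic. The set $U$ need not be pseudoconvex.

\emph{Carleson's corona theorem} \cite{Car}. There are constants $C(\delta,M)$, non-increasing in $\delta>0$ and non-decreasing in $M$, with the following property. If $f:\bD\to\bC^d$ is holomorphic and $\delta\leq|f|\leq M$, then $\sum_jf_jg_j=1$ for some $g_j\in H^\infty$ of norm at most $C(\delta,M)$.

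\begin{lemma}\label{L:disc}
For $a\in K$ and $\eps>0$, there is a holomorphic map $f:\ol\bD\to K_\eps$ such that $f(0)=a$ and $m(\{t\in\bT:f(t)\notin E_\eps\})<\eps$.
\end{lemma}
\begin{proof}
Apply Poletsky's theorem on $K_\eps$ to the indicator function of $K_\eps\setminus E_\eps$. The resulting function $u\geq0$ vanishes on $E_\eps$, and we must show that it vanishes on $K$. Suppose not. Convolving $u$ with a radial mollifier of small support gives a smooth plurisubharmonic function near $K$ that dominates $u$ on $K$ and vanishes on $E$. After adding a small positive multiple of $|z|^2$, we obtain a strictly plurisubharmonic function $v$ whose maximum on $K$ is attained at a point $c\notin E$. By Taylor's formula,
\[
v(z)=v(c)+\re q(z)+\ell(z-c)+o(|z-c|^2),
\]
where $q$ is a polynomial with $q(c)=0$ and $\ell$ is a positive definite Hermitian form. Hence $c$ is a local peak point of $K$, which is impossible.
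\end{proof}

These discs may leave $K$, and part of their boundary may be far from $E$. Both defects disappear in a limit of measures, while the corona estimates survive.

\begin{proposition}\label{P:algebra}
There are a uniform algebra $A$ on a compact metrizable space $Y$ and functions $z_1,\ldots,z_d\in A$ with the following properties.
\begin{enumerate}[{\rm (a)}]
\item The map $z=(z_1,\ldots,z_d)$ sends $Y$ into $E$.
\item For each $b\in\bC^d\setminus K$, there are $g_j\in A$ with $\sum_j(z_j-b_j)g_j=1$.
\item For each $a\in K$, there is a probability measure $\nu_a$ on $Y$ that is multiplicative on $A$ and satisfies $\int z\,d\nu_a=a$. If $a\in E$, then $z=a$ almost everywhere with respect to $\nu_a$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(b^k)$ be a dense sequence in $\bC^d\setminus K$. Put
\[
M=1+\max_K|z|,\qquad\delta_k=\dist(b^k,K),\qquad C_k=C(\delta_k/2,M+|b^k|).
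\]
On the compact metrizable space
\[
Y'=\{z\in\bC^d:|z|\leq M\}\times\prod_{k\geq1}C_k\ol\bD^d,
\]
denote the coordinate functions by $z_j$ and $g_{kj}$. Let $Y\subset Y'$ be the closed set defined by
\begin{equation}\label{Eq:bezout}
z\in E,\qquad\sum_{j=1}^d(z_j-b^k_j)g_{kj}=1\quad(k\geq1),
\end{equation}
and let $A$ be the closure in $\mathrm{C}(Y)$ of the polynomials in the coordinates. Then (a) holds. For $b\notin K$ we have
\[
\sum_j(z_j-b_j)g_{kj}=1+\sum_j(b^k_j-b_j)g_{kj}\quad\text{on }Y.
\]
The constants $C_k$ remain bounded as $b^k$ approaches $b$. Hence the right side is invertible in $A$ for a suitable $k$, which gives (b).

We now prove (c), which also shows that $Y$ is non-empty. Let $f_n$ be the disc given by Lemma \ref{L:disc} with $\eps=1/n$. If $a\in E$, take $f_n$ to be constant. When $\delta_k\geq2/n$ we have $|f_n-b^k|\geq\delta_k/2$, so there are $g^n_{kj}\in H^\infty$ of norm at most $C_k$ with
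\[
\sum_j(f_{n,j}-b^k_j)g^n_{kj}=1 .
\]
For the remaining $k$, put $g^n_{kj}=0$. Together these functions define a map $F_n:\bD\to Y'$. Let $\mu_n$ be the image of $m$ under its boundary values. For every polynomial $p$ in the coordinates, $p\circ F_n$ belongs to $H^\infty$, and so
\[
\int p\,d\mu_n=p(F_n(0)).
\]
Let $\nu_a$ be a weak-$*$ cluster point of $(\mu_n)$. It is a probability measure, it is multiplicative on polynomials, and $\int z\,d\nu_a=a$. Moreover, $\int\dist(z,E)\,d\mu_n\to0$, and each equation in \eqref{Eq:bezout} holds $\mu_n$-almost everywhere for all large $n$. Thus $\nu_a$ is carried by $Y$. The last assertion of (c) follows from the choice of constant discs.
\end{proof}

\subsection{Subnormal tuples and commuting isometries}

We can now prove the first part of Theorem \ref{T:A}.

\begin{theorem}\label{T:bram}
Let $E\subset K\subset\bC^d$ be non-empty compact sets. The following statements are equivalent.
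\begin{enumerate}[{\rm (i)}]
\item There is a subnormal tuple $S$ with Taylor spectrum $K$ and normal spectrum $E$.
\item Every local peak point of $K$ lies in $E$.
\end{enumerate}
In this case $S$ can be chosen on a separable space, and so that for each $b\notin K$ the equation $\sum_j(S_j-b_j)G_j=I$ has a solution in the commutant of $S$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): Approximate eigenvectors of $S$ are approximate eigenvectors of its normal extension. Thus $\sap(S)\subset E$, and Theorem \ref{T:peak} applies.

(ii)$\Rightarrow$(i): Let $A$ be as in Proposition \ref{P:algebra}. Choose a countable dense set $D\subset K$ such that $D\cap E$ is dense in $E$. For $a\in D$, let $H_a$ be the closure of $A$ in $L^2(\nu_a)$. The algebra $A$ acts by multiplication on $\bigoplus_{a\in D}H_a$, and we let $S_j$ be the action of $z_j$.

By property (a), the tuple $S$ is subnormal with normal spectrum contained in $E$. Each $a\in D\cap E$ is a joint eigenvalue of $S$ by (c), so the normal spectrum equals $E$. Property (b) gives the final assertion of the theorem, and hence $\sigma(S)\subset K$ by (F3). For $a\in D$ and $f\in A$ we have $\int(z_j-a_j)f\,d\nu_a=0$. Thus $1\in H_a$ is a joint eigenvector of $S^*$ with eigenvalue $\ol a$. It follows that $D\subset\sigma(S)$, so $\sigma(S)=K$.
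\end{proof}

For isometries we use the model of Berger, Coburn and Lebow \cite{BCL}. It states that the Wold decomposition of $\pi(S)$ splits a tuple $S$ of commuting isometries into a unitary tuple and a pure tuple. The pure tuple is unitarily equivalent to $M_\Phi$ on $H^2\otimes\E$, where the $\Phi_j$ are commuting operator polynomials of degree at most one, unitary on $\bT$, with $\pi(\Phi(t))=tI$.

\begin{theorem}\label{T:isom}
A non-empty compact set $K\subset\bC^d$ is the Taylor spectrum of a tuple of commuting isometries if and only if its local peak points lie in $\bT^d$. It is the Taylor spectrum of a pure such tuple if and only if, in addition, $K\setminus\bT^d$ is dense in $K$.
\end{theorem}
\begin{proof}
For commuting isometries we have $\sap(S)\subset\bT^d$, so the first condition is necessary by Theorem \ref{T:peak}. Conversely, apply Theorem \ref{T:bram} with $E=K\cap\bT^d$. This set is non-empty, since a point of $K$ of maximal Euclidean norm is a local peak point. The normal extension consists of unitaries, so $S$ consists of isometries. The spectrum of the pure summand of $S$ lies between $K\setminus\bT^d$ and $K$. It therefore equals $K$ when $K\setminus\bT^d$ is dense.

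It remains to show that density is necessary. Let $S=M_\Phi$ be pure, and let $\widetilde S$ denote the same multipliers acting on $H^2(2\bD)\otimes\E$. By (F1) and Lemma \ref{L:koszul}(ii),
\begin{equation}\label{Eq:slice}
z\in\sigma(\widetilde S)\iff z\in\sigma(\Phi(\pi(z)))\qquad\text{when }|\pi(z)|<2,
\end{equation}
and the same holds for $S$ when $|\pi(z)|<1$. Since $\Phi_j(1/\ol t)^*=\Phi_j(t)^{-1}$, the set $\sigma(\widetilde S)\cap\{1/2<|\pi|<2\}$ is invariant under the reflection $z\mapsto(1/\ol z_1,\ldots,1/\ol z_d)$.

Suppose that some $e\in\sigma(S)\cap\bT^d$ is not a limit of points of $\sigma(S)\setminus\bT^d$. The polynomial $q(z)=\sum_j(\ol e_jz_j-1)$ has negative real part on $\ol\bD^d\setminus\{e\}$, so $e\in\sap(S)$ by Theorem \ref{T:peak}. By compactness of $\bT$, the operator $\sum_j(\Phi_j(t)-e_j)^*(\Phi_j(t)-e_j)$ fails to be invertible for some $t\in\bT$. Then $e\in\sigma(\Phi(t))$, so $t=\pi(e)$ and $e\in\sigma(\widetilde S)$.

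Near $e$, the set $\sigma(\widetilde S)$ has no point with $|\pi|<1$, because such a point would lie in $\sigma(S)\setminus\bT^d$. By reflection it has none with $|\pi|>1$. Its points with $|\pi|=1$ lie in $\bT^d$, by \eqref{Eq:slice}. Hence $q$ exhibits $e$ as a local peak point of $\sigma(\widetilde S)$, and $e\in\sap(\widetilde S)$. This is impossible, since $\pi(\widetilde S)-\pi(e)=M_t-\pi(e)$ is bounded below on $H^2(2\bD)\otimes\E$.
\end{proof}

The first assertion and its proof remain valid with the unit sphere in place of $\bT^d$. They then characterize the Taylor spectra of \emph{spherical isometries}, that is, of commuting tuples with $\sum_jS_j^*S_j=I$.

\subsection{Distinguished varieties of infinite rank}

An open set, connected or not, is \emph{pseudoconvex} if it has a continuous plurisubharmonic exhaustion function. The next fact is well known; see for instance \cite{Slo81}.

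\begin{lemma}\label{L:psconc}
Let $V$ be a relatively closed subset of an open set $U\subset\bC^2$. If $U\setminus V$ is pseudoconvex, then $V$ has no local peak point.
\end{lemma}
\begin{proof}
Suppose that $a\in V$, that $q(a)=0$, and that $\re q<0$ on $(V\cap\ol B)\setminus\{a\}$ for a ball $B$ about $a$ with $\ol B\subset U$. We may assume that $q$ is non-constant, since otherwise $V\cap\ol B=\{a\}$ and any polynomial vanishing at $a$ will do. For small $\delta>0$, the compact set $L=\{z\in\partial B:|q(z)|\leq\delta\}$ misses $V$. For $0<s<\delta$, the curve $\{q=s\}\cap\ol B$ misses $V$ and has its boundary in $L$. By the maximum principle, a plurisubharmonic exhaustion function of $U\setminus V$ is bounded above on the union of these curves. As $q$ is an open map, this union accumulates at $a$, which is a contradiction.
\end{proof}

\begin{theorem}\label{T:det}
Let $V\subset\bD\times\ol\bD$ be non-empty and closed in $\bD\times\bC$. The following statements are equivalent.
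\begin{enumerate}[{\rm (i)}]
\item $V=V_\Psi$ for a contractive holomorphic function $\Psi:\bD\to B(\E)$.
\item $(\bD\times\bC)\setminus V$ is pseudoconvex.
\end{enumerate}
If they hold and $V$ is distinguished, then $\Psi$ can be chosen so that $M_\Psi$ is a unilateral shift on $H^2\otimes\E$ and $\sigma(M_z,M_\Psi)=\ol V$.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii): The larger of $\log\|(\Psi(z)-w)^{-1}\|$ and $|w|^2-\log(1-|z|^2)$ is a plurisubharmonic exhaustion function.

(ii)$\Rightarrow$(i): Consider the compact set $K=V\cup(\bT\times\ol\bD)$. It has no local peak point in $V$, by Lemma \ref{L:psconc}. It has none in $\bT\times\bD$, which is a union of analytic discs. By Theorem \ref{T:isom}, $K=\sigma(S)$ for a pair $S$ of commuting isometries on a space $H$.

The subspace $H_u=\bigcap_nS_1^nH$ is a submodule on which $S_1$ is unitary. By (F2), the spectra of $H$ and $H/H_u$ have the same intersection with $\bD\times\bC$, namely $V$. On $H/H_u$ the first operator is a unilateral shift, and the second is a contraction commuting with it. This pair therefore has the form $(M_z,M_\Psi)$ with $\Psi$ contractive, and $V_\Psi=V$ by Lemma \ref{L:koszul}(ii).

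Now assume that $V$ is distinguished. The local peak points of $\ol V$ lie in $\bT^2$, so we may instead take for $S$ the pair given by Theorem \ref{T:bram} for $K=\ol V$ and $E=\ol V\cap\bT^2$. The space $H_u$ is invariant under the commutant of $S$. The last assertion of that theorem and (F3) give
\[
\sigma(S|_{H_u})\subset\ol V\cap(\bT\times\ol\bD)\subset\bT^2 .
\]
Hence $S_2$ is also unitary on $H_u$, so $H_u$ is the unitary subspace of $S_1S_2$. By symmetry it is the unitary subspace of $S_2$ as well. On the reducing subspace $H_u^\perp$ both isometries are thus unilateral shifts, and the joint spectrum there lies between $V$ and $\ol V$. It therefore equals $\ol V$. Writing this pair as $(M_z,M_\Psi)$ and using Lemma \ref{L:koszul}(ii) completes the proof.
\end{proof}

\begin{example}
An open set $\Omega\subset\bD^2$ equals $\bD^2\setminus\sigma(S)$ for some pair $S$ of commuting isometries if and only if it is pseudoconvex. Necessity holds because, as in the previous proof, $\sigma(S)\cap(\bD\times\bC)$ is empty or of the form $V_\Psi$. Sufficiency follows on applying Lemma \ref{L:psconc} and Theorem \ref{T:isom} to $\ol\bD^2\setminus\Omega$. After rescaling, then, every bounded pseudoconvex domain in $\bC^2$ is a hole in the spectrum of a pair of commuting isometries. A spherical shell inside $\bD^2$ never is.\qed
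\end{example}

\section{Co-extensions and minimal spectral sets}\label{S:coext}

\subsection{A subnormal model near the spectrum}

Write $A^2(G)$ for the Bergman space of a bounded open set $G$. The next proof localizes a Koszul complex by means of a \v Cech resolution. This device goes back to Taylor's functional calculus and is developed in \cite{EP}.

\begin{proposition}\label{P:model}
Let $T$ be a commuting $d$-tuple on $H$, and let $U\supset\sigma(T)$ be open. Then there are a subnormal module $Z$, with Taylor spectrum and normal spectrum in $U$, and a module map of $Z$ onto $H$.
\end{proposition}
\begin{proof}
Let $\Delta$ be an open disc about $0$ of radius larger than every $\|T_j\|$. Let $B$ be an operator on a Hilbert space $F$, of norm less than this radius. Then the sequence
\[
0\to A^2(\Delta)\otimes F\xrightarrow{\ z-B\ }A^2(\Delta)\otimes F\to F\to0
\]
is exact, where the last map sends $f=\sum_nz^nx_n$ to $f(B)=\sum_nB^nx_n$. Indeed, $f-f(B)=(z-B)g$ with $g$ holomorphic on $\Delta$, and $z-B$ is boundedly invertible near $\partial\Delta$. Apply this to one variable at a time. We find that the Koszul complex of $z-T$ on $A^2(\Delta^d)\otimes H$ has cohomology only in degree $d$, where $f\mapsto f(T)$ identifies it with $H$. This map carries multiplication by $z_j$ to $T_j$.

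Cover $\ol\Delta$ by finitely many open discs $D_i$ of diameter less than $\eps$, where $\eps\sqrt d<\dist(\sigma(T),\bC^d\setminus U)$. For a set $I$ of indices, put $\Delta_I=\Delta\cap\bigcap_{i\in I}D_i$. Let $\C^p=\bigoplus_{|I|=p+1}A^2(\Delta_I)$, with the \v Cech differential. We claim that
\begin{equation}\label{Eq:cech}
0\to A^2(\Delta)\to\C^0\to\C^1\to\cdots
\end{equation}
is exact. For a bounded open set $G\subset\bC$, put $W(G)=\{u\in L^2(G):\ol\partial u\in L^2(G)\}$. The Cauchy transform shows that
\[
0\to A^2(G)\to W(G)\xrightarrow{\ \ol\partial\ }L^2(G)\to0
\]
is exact. The analogues of \eqref{Eq:cech} for $W$ and for $L^2$ are exact, by a smooth partition of unity on $\ol\Delta$ subordinate to the cover. The claim follows from the long exact cohomology sequence.

Consequently, $\C^{\otimes d}\otimes H$ is a finite resolution of $A^2(\Delta^d)\otimes H$. Its terms are finite direct sums of spaces $A^2(G)\otimes H$, where $G=\Delta_{I_1}\times\cdots\times\Delta_{I_d}$ will be called a box. Its differential is a signed sum of restrictions to smaller boxes. Form the Koszul complex of $z-T$ on each term and pass to the total complex, regarded as a complex of modules under multiplication by $z$. Its cohomology is again $H$ in degree $d$, and zero in the other degrees.

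The summands with $\ol G\cap\sigma(T)=\varnothing$ form a subcomplex, which is exact by Lemma \ref{L:koszul}(i). Let $(\D,\partial)$ be the quotient complex; it has the same cohomology. Every box occurring in $\D$ has its closure in $U$. Hence each $\D^p$ is a subnormal module with both spectra in $U$.

Put $Z^p=\ker(\partial:\D^p\to\D^{p+1})$ and $Z=Z^d$. As a submodule of $\D^d$, the module $Z$ is subnormal with normal spectrum in $U$. For $p\geq d$ the sequence
\[
0\to Z^p\to\D^p\to Z^{p+1}\to0
\]
is exact, and $Z^p=0$ for large $p$. Descending induction and (F2) give $\sigma(Z)\subset U$.

Finally, let $\kappa:A^2(\Delta^d)\otimes H\to Z$ be the natural module map, which induces the isomorphism on cohomology in degree $d$. Every element of $Z$ has the form $\kappa f+\partial y$ with $y\in\D^{d-1}$, and $f(T)=0$ whenever this element vanishes. Thus $\kappa f+\partial y\mapsto f(T)$ is well defined. It is bounded by the open mapping theorem, and it is a module map onto $H$.
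\end{proof}

\subsection{Co-extensions with prescribed spectrum}

The algebra of Proposition \ref{P:algebra} now allows us to move the normal spectrum onto $E$ while keeping the Taylor spectrum inside $K$.

\begin{theorem}\label{T:coext}
Let $E\subset K\subset\bC^d$ be compact sets such that $E$ contains every local peak point of $K$. Let $T$ be a commuting tuple on a non-zero space $H$, with $\sigma(T)$ in the interior of $K$. Then $T$ is similar to a tuple that has a subnormal co-extension with Taylor spectrum $K$ and normal spectrum $E$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{P:model} to the interior of $K$. Let $N$ be the minimal normal extension of the resulting module $Z$, acting on $\cL\supset Z$. Let $A\subset\mathrm{C}(Y)$ be as in Proposition \ref{P:algebra}. Its maximal ideal space is compact and metrizable, and the Gelfand transform $\hat z$ maps this space onto $K$, by (b) and (c). Hence $\hat z$ has a Borel right inverse $s$. The formula
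\[
\rho(f)=(\hat f\circ s)(N),\qquad f\in A,
\]
defines a unital completely contractive homomorphism with $\rho(z_j)=N_j$.

By Arveson's dilation theorem \cite[Chapter 7]{Paulsen}, there is a unital $*$-representation $\Pi$ of $\mathrm{C}(Y)$ on a space containing $\cL$ such that $\rho(f)=P_\cL\Pi(f)|_\cL$ for $f\in A$. By Sarason's lemma \cite{Sar}, the subspace
\[
\cL_0=\ol{\operatorname{span}}\,\Pi(A)\cL\ominus\cL
\]
is invariant under $\Pi(A)$. For $h\in Z$ we have $\Pi(z_j)h\in N_jh+\cL_0$. Thus $Z\oplus\cL_0$ is invariant under $\Pi(z)$, and we obtain an exact sequence of modules
\[
0\to\cL_0\to Z\oplus\cL_0\to Z\to0 .
\]
Let $S'$ be the restriction of $\Pi(z)$ to the middle term. It is subnormal with normal spectrum in $E$, by (a). Property (b) and (F3) give $\sigma(\cL_0)\subset K$, so $\sigma(S')\subset K$ by (F2).

Let $S$ be the direct sum of $S'$ and the tuple from Theorem \ref{T:bram}. Its Taylor spectrum is $K$ and its normal spectrum is $E$. By composition, there is a module map $J$ from the space of $S$ onto $H$. The compression of $S$ to the co-invariant subspace $(\ker J)^\perp$ is similar to $T$.
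\end{proof}

When $E\subset\bT^d$, the co-extension consists of commuting isometries. The interior of $K$ cannot be replaced by $K$ itself, as one sees from $K=\ol\bD$ and a non-trivial Jordan block with eigenvalue $1$.

\subsection{Minimality beyond the subnormal case}

As in \cite{Wil} and \cite{CK}, minimality will come from an extremal function. Here that function has infinite degree, and this forces the dual extremal measure to be unique.

\begin{lemma}\label{L:unique}
Let $\theta$ be a non-constant inner function that is not a finite Blaschke product. Let $\lambda$ be a real measure on $\bT^d$ such that $\pi_*|\lambda|\ll m$. If
\[
\int p\,\ol{\theta\circ\pi}\,d\lambda=0
\]
for every polynomial $p$, then $\lambda=0$.
\end{lemma}
\begin{proof}
For $\alpha\in\bZ^d$, let $c_\alpha\in L^1(\bT)$ be the density of $\pi_*(z^\alpha\lambda)$. Since $\lambda$ is real, $c_{-\alpha}=\ol{c_\alpha}$. Fix $\alpha$ and an integer $k\geq\max_j|\alpha_j|$. Taking $p=z^{\pm\alpha}\pi^{k+n}$ for all $n\geq0$, we see that both $t^kc_\alpha$ and $t^k\ol{c_\alpha}$ belong to $\theta H^1$. Hence $t^kc_\alpha$ is a polynomial that is divisible by $\theta$, so it is zero. Therefore $\int z^\alpha d\lambda=\int c_\alpha\,dm=0$ for every $\alpha$.
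\end{proof}

\begin{theorem}\label{T:min}
Let $S=M_\Phi$ be a pure tuple of commuting isometries on $H^2\otimes\E$, with $\pi(S)=M_t$. Let $\Theta$ be a non-constant inner function that is not a finite Blaschke product, and let $T$ be the compression of $S$ to
\[
H=(H^2\ominus\Theta H^2)\otimes\E .
\]
Then $\sigma(T)\subset\sigma(S)$. Moreover, for a compact set $X$ with $\sigma(T)\subset X\subset\ol\bD^d$, the following statements are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $X$ is a spectral set for $T$.
\item $X$ is a complete spectral set for $T$.
\item $\sigma(S)\subset\widehat X$.
\end{enumerate}
\end{theorem}
\begin{proof}
The submodule $\Theta H^2\otimes\E$ is isomorphic to $H^2\otimes\E$, so $\sigma(T)\subset\sigma(S)$ by (F2). Let $N$ be the tuple of unitaries $M_\Phi$ on $L^2\otimes\E$. It is the minimal normal extension of $S$, and $\pi(N)$ is the bilateral shift.

(iii)$\Rightarrow$(ii): If $q$ has no zero on $X$, then $q(S)$ is invertible. Also, $\sigma(N)\subset\sigma(S)\subset\widehat X$ by \cite{Put}. For a matrix $F$ over $\R(X)$, the operator $F(T)$ is thus a compression of $F(N)$, so $\|F(T)\|\leq\|F\|_{\widehat X}$. By the definition of $\widehat X$, we have $f(\widehat X)=f(X)$ for all $f\in\R(X)$. Pairing $F$ with unit vectors gives $\|F\|_{\widehat X}=\|F\|_X$.

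(ii)$\Rightarrow$(i): This is trivial.

(i)$\Rightarrow$(iii): Write $\Theta=\theta\eta$, where $\theta$ and $\eta$ are non-constant inner functions and $\theta$ is not a finite Blaschke product. To do so, split off one Blaschke factor, or take a square root if $\Theta$ has no zero. Put $H_0=(H^2\ominus\eta H^2)\otimes\E$ and fix a unit vector $h\in H_0$. Both $h$ and $\theta h$ lie in $H$. By (i), there is a complex measure $\nu$ on $X$ with $\|\nu\|\leq1$ that represents the functional $f\mapsto\langle f(T)h,\theta h\rangle$ on $\R(X)$. Polynomial approximation gives
\begin{equation}\label{Eq:nu}
\int f\cdot(g\circ\pi)\,d\nu=\langle f(T)P_H(gh),\theta h\rangle
\end{equation}
for all $f\in\R(X)$ and all $g$ in the disc algebra.

Take $f=1$ and $g(t)=\theta(rt)$. Then
\begin{equation}\label{Eq:extremal}
\lim_{r\to1}\int\theta(r\pi)\,d\nu=1 .
\end{equation}
Since $|\theta\circ\pi|<1$ on $X\setminus\bT^d$, the measure $\nu$ is carried by $\bT^d$. Next, let $L\subset\bT$ be a compact set with $m(L)=0$. By a theorem of Fatou, some $g$ in the disc algebra equals $1$ on $L$ and has modulus less than $1$ elsewhere. Then $g^nh\to0$ in norm, so \eqref{Eq:nu} shows that the restriction of $\nu$ to $\pi^{-1}(L)$ annihilates $\R(X)$. The singular part of $\pi_*|\nu|$ is carried by an increasing union of such sets $L$. We may therefore discard the corresponding part of $\nu$ and assume that $\pi_*|\nu|\ll m$.

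Now \eqref{Eq:extremal} shows that $\omega=(\theta\circ\pi)\nu$ has total integral $1$ and norm at most $1$. Hence $\omega$ is a probability measure. Let $\mu_h$ be the scalar spectral measure of $N$ at $h$, and note that $\pi_*\mu_h\ll m$. For every polynomial $p$,
\[
\int p\,\ol{\theta\circ\pi}\,d\omega=\langle p(T)h,\theta h\rangle=\langle p(N)h,\theta h\rangle=\int p\,\ol{\theta\circ\pi}\,d\mu_h .
\]
By Lemma \ref{L:unique} we have $\omega=\mu_h$, that is,
\begin{equation}\label{Eq:ident}
\nu=\ol{\theta\circ\pi}\,\mu_h .
\end{equation}

In particular, the spectral projection of $N$ for $\bT^d\setminus X$ annihilates $H_0$. The function $k=1-\ol{\eta(0)}\eta$ belongs to $H^2\ominus\eta H^2$ and is invertible in $H^\infty$. Hence the vectors $t^nk\otimes e$, with $n\in\bZ$ and $e\in\E$, span a dense subspace of $L^2\otimes\E$. Since the spectral projection commutes with the bilateral shift, it is zero. Thus $\sigma(N)\subset X$, and $f(N)$ is defined for every $f\in\R(X)$.

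Fix such an $f$ and an integer $n\geq0$. In \eqref{Eq:nu}, take $g(t)=t^n\Theta(rt)$ and let $r\to1$. The right side tends to $0$, because $t^n\Theta h\perp H$. By \eqref{Eq:ident}, we obtain $\langle t^n\eta f(N)h,h\rangle=0$. This holds for every $h\in H_0$, so polarization gives
\[
\langle t^n\eta f(N)h,h'\rangle=0,\qquad h,h'\in H_0 .
\]
The function $\ol t\eta\ol k=(\eta-\eta(0))/t$ also belongs to $H^2\ominus\eta H^2$. Choosing $h=k\otimes e$ and $h'=\ol t\eta\ol k\otimes e'$, we find
\[
\langle t^{n+1}k^2f(N)(1\otimes e),1\otimes e'\rangle=0,\qquad n\geq0,\quad e,e'\in\E .
\]
Thus $k^2f(N)(1\otimes e)$ lies in $H^2\otimes\E$, and so does $f(N)(1\otimes e)$. As $f(N)$ commutes with the bilateral shift, it leaves $H^2\otimes\E$ invariant. Taking $f=1/q$, we conclude that $q(S)$ is invertible whenever the polynomial $q$ has no zero on $X$. By (F1), this is (iii).
\end{proof}

\begin{corollary}\label{C:min}
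Let $K\subset\bC^d$ be a non-empty compact set whose local peak points lie in $\bT^d$ and in which $K\setminus\bT^d$ is dense. Then there is a non-subnormal tuple $T$ of commuting contractions with $\sigma(T)\subset\{z\in K\cap\bT^d:\pi(z)=1\}$ whose spectral sets in $\ol\bD^d$ are exactly the compact sets $X\supset\sigma(T)$ with $K\subset\widehat X$.
\end{corollary}
\begin{proof}
By Theorem \ref{T:isom}, we have $K=\sigma(S)$ for a pure tuple $S$ of commuting isometries. Apply Theorem \ref{T:min} with $\Theta(t)=\exp((t+1)/(t-1))$. The operator $\pi(T)$ is a direct sum of copies of the compressed shift on $H^2\ominus\Theta H^2$, so its spectrum is $\{1\}$. Together with (F1) and the inclusions $\sigma(T)\subset K\subset\ol\bD^d$, this gives the assertion on $\sigma(T)$. Since $\pi(T)\neq I$, the operator $\pi(T)$ is not subnormal, and neither is $T$.
\end{proof}

\begin{example}
Take $K=\ol\bD^2$. We obtain a pair of commuting contractions whose Taylor spectrum lies on the circle $\{(z,\ol z):z\in\bT\}$, yet for which no proper rationally convex subset of $\ol\bD^2$ is a spectral set. Taking instead the rationally convex cone $K=\{(z,w):|z|=|w|\leq1\}$, we obtain a pair with spectrum on the same circle whose smallest rationally convex spectral set in $\ol\bD^2$ has real dimension three.\qed
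\end{example}

\end{document}
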